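\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\sys{{\rm Sys}}
\newcommand\area{{\rm Area}}
\newcommand\vol{{\rm Vol}}
\newcommand\length{{\rm length}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Large balls in relative-essential $2$--complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Riemannian $2$--complex which is essential for a homomorphism $\phi\colon\pi_1(X)\to G$. We find a point of $X$ at which every ball of radius $r\le\frac12\sys(X,\phi)$ has area at least $2r^2$. In particular $\sys(X,\phi)^2\le 2\,\area(X)$ for every group $G$. For $G=\Z_p$, with $p$ an odd prime, the constant $2$ in the area bound improves to $6p/(3p-2)$. For $p=3$ this gives $\sys(X,\phi)^2\le\frac{14}{9}\area(X)$, which is stronger than Pu's inequality. Consequently, every group with an element of order three has systolic area greater than $2/\pi$.
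\end{abstract}

\maketitle
\tableofcontents

\section{Relative systoles and areas of balls}

Throughout, $X$ is a finite connected simplicial $2$--complex with a piecewise smooth Riemannian metric, and $\phi\colon\pi_1(X)\to G$ is a group homomorphism. We use the terminology of Katz, Katz, Sabourau, Shnider and Weinberger \cite{KKSSW}.

\begin{definition}
The \emph{relative systole} $\sys(X,\phi)$ is the least length of a loop with nontrivial image under $\phi$. The complex is \emph{$\phi$--essential} if the map $X\to K(G,1)$ defined by $\phi$ is not homotopic to a map into the $1$--skeleton. Equivalently, $\phi$ does not factor through a free group.
\end{definition}

The main inequality of \cite{KKSSW} is $\sys(X,\phi)^2\le 8\,\area(X)$ for $\phi$--essential $X$. It is deduced there from an area bound of about $r^2/2$ for balls in complexes which are almost extremal and have least first Betti number. The authors conjecture that every $\phi$--essential complex has a point whose balls have area at least $r^2$. We prove twice the conjectured bound.

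\begin{theorem}\label{thm:A}
Every $\phi$--essential $2$--complex $X$ contains a point $x$ such that
\[
\area\,B(x,r)\ge 2r^2\qquad\text{for all } r\le\tfrac12\sys(X,\phi).
\]
In particular, $\sys(X,\phi)^2\le 2\,\area(X)$.
\end{theorem}

No assumption is made on $G$. The applications in \cite{KKSSW} concern $G=\Z_p$, and for these groups we can do better.

\begin{theorem}\label{thm:B}
Let $p$ be an odd prime, and let $X$ be $\phi$--essential for a homomorphism $\phi\colon\pi_1(X)\to\Z_p$. Then $X$ contains a point $x$ such that
\[
\area\,B(x,r)\ge \frac{6p}{3p-2}\,r^2\qquad\text{for all } r\le\tfrac12\sys(X,\phi).
\]
In particular, $\sys(X,\phi)^2\le\big(2-\frac{4}{3p}\big)\area(X)$.
\end{theorem}

The round projective plane satisfies $\sys^2=\frac\pi2\area$. Whether $\sys^2\le\frac\pi2\area$ holds for all $2$--complexes with nonfree fundamental group is a question of Rudyak and Sabourau \cite[Question 1.5]{RS}. Since $\frac{14}{9}<\frac\pi2$, Theorem \ref{thm:B} gives this inequality, in its relative form, for $G=\Z_3$. It also answers the question for all groups with $3$--torsion.

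\begin{corollary}\label{cor:torsion}
If $\pi_1(X)$ has an element of odd prime order $p$, then $\sys(X)^2\le\big(2-\frac4{3p}\big)\area(X)$. In particular, if $\pi_1(X)$ has an element of order three, then
\[
\frac{\area(X)}{\sys(X)^2}\ge\frac{9}{14}>\frac2\pi .
\]
\end{corollary}

This applies, for instance, to ${\rm PSL}_2(\Z)$ and to every finite group of order divisible by three. We also obtain an unconditional form of the inequality for $3$--manifolds in \cite{KKSSW}.

\begin{corollary}\label{cor:three}
Let $M$ be a closed orientable Riemannian $3$--manifold whose fundamental group is finite, of order divisible by an odd prime $p$. Then
\[
\sys(M)^3\le\Big(12-\frac8p\Big)\vol(M).
\]
\end{corollary}

We do not reach the optimal inequality for general $G$. The projective plane shows that the constant $2$ in the area bound of Theorem \ref{thm:A} cannot be replaced by a number larger than $8/\pi\approx2.546$. The constant of Theorem \ref{thm:B} exceeds $8/\pi$ only for $p=3$.

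\section{Earlier work on the constant}

Gromov \cite{Gr} proved a systolic inequality for all $2$--complexes with nonfree fundamental group. Its constant was improved in \cite{KRS,RS}. For the absolute systole, \cite{KKSSW} finds balls of area at least $r^2$. For the relative systole, a remark there indicates how to replace the constant $8$ by $8/\pi$ in the global inequality.

Guth \cite{Gu} bounded volumes of balls from below by comparing an almost minimal cycle with metric spheres. Papasoglu \cite{Pa} replaced the cycle by an almost minimal separating set. Nabutovsky's sharpening \cite{Nab} of this method applies to polyhedra. In dimension two it yields the bound $r^2$ conjectured in \cite{KKSSW}, and for essential $3$--manifolds it gives $\sys^3\le24\,\vol$.

The bound $2r^2$ was obtained by Nakamura \cite{Nak} for surfaces, and by Borghini \cite{Bo} for $2$--complexes, in the presence of a nonzero cup product of degree one classes modulo $2$. Nakamura's results also give $\sys^3\le6\,\vol$ for $3$--manifolds with fundamental group of even order, so Corollary \ref{cor:three} is of interest for odd order.

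For surfaces and the absolute systole, the optimal constant $\pi/2$ follows from the inequalities of Pu \cite{Pu} and Gromov \cite{Gr}. The relative problem with $G=\Z_2$ is tied to the filling area conjecture; see Ivanov and Katz \cite{IK}, and \cite{CLZ,Zu} for recent bounds on the filling area.

\begin{remark}
Our use of an almost minimal separating graph comes from \cite{Gu,Pa}. Modulo $2$ such a graph has two sides, and either side provides a competitor. This is the source of the factor $2$ in \cite{Nak,Bo}. For a general group there may be arbitrarily many sides. The two competitors used below are versions of the expansion and swap moves for multiway cuts \cite{BVZ}, and the uncrossing of small cuts is a standard device in graph theory. The new ingredients are Propositions \ref{prop:edge} and \ref{prop:center}, which select the center of the ball.
\end{remark}

\section{Outline of the argument}

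Replacing $G$ by the image of $\phi$, we assume that $\phi$ is onto. Let $q\colon\wh X\to X$ be the regular cover with deck group $G$, acting on the left, and put
\[
R=\tfrac12\sys(X,\phi).
\]
Distinct points of a $G$--orbit are at distance at least $2R$. Thus an open ball of radius $r\le R$ in $\wh X$ is disjoint from its translates, and has the same area as the corresponding ball of $X$.

We divide $\wh X$ equivariantly into regions labeled by elements of $G$, using a graph of almost least length. Fix two labels. We show that a sphere is at least as long as the part of the graph inside it, where edges separating the two chosen labels count twice. It then suffices to find a center and two labels for which every sphere meets the graph at least four times, with these multiplicities. If there is no such center, we simplify the graph step by step until nothing is left, and conclude that $\phi$ factors through a free group.

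For $G=\Z_p$ the graph carries a flux. The spheres meeting the graph only three times are governed by a nested family of cuts. We choose the center by descending through this family, always towards a lighter branch. The heavier branch then supplies the length that these spheres miss.

\section{Labelings and areas of balls}

\begin{definition}
A \emph{labeling} is a pair $(\Gamma,\lambda)$ of the following kind. The set $\Gamma\subset X$ is a finite graph, possibly with isolated vertices, whose edges are straight segments with interiors in open $2$--simplices. With $\wh\Gamma=q^{-1}(\Gamma)$, the function $\lambda\colon\wh X\setminus\wh\Gamma\to G$ is locally constant and satisfies $\lambda(gy)=g\lambda(y)$.
\end{definition}

Each edge $e$ of $\wh\Gamma$ has two sides. If they have the same label, we erase the orbit of the open edge and extend $\lambda$. We always assume this has been done. The \emph{type} $\tau(e)$ is the two-element subset of $G$ formed by the labels of the two sides.

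Labelings exist: the graph dual to the triangulation has contractible complementary components. For $\delta>0$, call a labeling \emph{$\delta$--minimal} if the length of $\Gamma$ is within $\delta$ of the infimum over all labelings.

For $A\subset\wh X$, let $\ell(A)$ be the length of $\wh\Gamma\cap A$, and let $\ell_\tau(A)$ be the contribution of the edges of type $\tau$. Given $\hat x\in\wh X$, write $B_s=B(\hat x,s)$ for the open ball, and set
\[
m(\hat x,s)=\max_\tau\big(\ell(B_s)+\ell_\tau(B_s)\big).
\]
If $G$ is finite, of order $k$, we include $\frac{k}{k-1}\ell(B_s)$ among the numbers in this maximum.

\begin{proposition}\label{prop:area}
For a $\delta$--minimal labeling, every $\hat x\in\wh X$ and every $r\le R$, we have
\[
\area\,B(q(\hat x),r)\ge\int_0^r m(\hat x,s)\,ds-2\delta r .
\]
\end{proposition}

\begin{proof}
Let $h$ be the piecewise linear interpolation of $d=d(\hat x,\cdot)$ on the $n$th midpoint subdivision of $\wh X$. As $n\to\infty$, the number $\varepsilon=\sup|h-d|$ tends to zero. The gradients of $h$ on the $2$--simplices stay bounded and converge almost everywhere to $\nabla d$, because $d$ is Lipschitz and the small triangles keep their shapes.

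Let $t<r-\varepsilon$, and put $U=\{h<t\}$ and $\Sigma=\{h=t\}$. Then $B_{t-\varepsilon}\subset U$ and $U\cup\Sigma\subset B_r$, so the translates of $U\cup\Sigma$ are disjoint. For all but finitely many $t$, the set $\Sigma$ is a finite union of points and of segments with interiors in open $2$--simplices, and it meets $\wh\Gamma$ in a finite set. Let $L$ be its length, and let $L_a$ be the length of the part labeled $a$.

We change $\lambda$ on $U$, and equivariantly on its translates, adding $q(\Sigma)$ to $\Gamma$. First give all of $U$ the label $a$. This erases $\wh\Gamma\cap U$ and creates edges of total length $L-L_a$. Hence
\begin{equation}\label{eq:expand}
\ell(U)\le L-L_a+\delta .
\end{equation}
Next, starting again from $\lambda$, change the label $a$ to $b$ inside $U$. This erases the edges of type $\{a,b\}$ in $U$ and creates edges of total length $L_a$. Hence
\begin{equation}\label{eq:swap}
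\ell_{\{a,b\}}(U)\le L_a+\delta .
\end{equation}
Adding \eqref{eq:expand} and \eqref{eq:swap} gives $\ell(U)+\ell_{\{a,b\}}(U)\le L+2\delta$. If $|G|=k$, averaging \eqref{eq:expand} over $a$ gives $\frac k{k-1}\ell(U)\le L+2\delta$.

Thus $L\ge m(\hat x,t-\varepsilon)-2\delta$. By the coarea formula,
\[
\int_{B_r}|\nabla h|\ge\int_0^{r-2\varepsilon}m(\hat x,s)\,ds-2\delta r .
\]
Let $n\to\infty$ and use $|\nabla d|\le1$.
\end{proof}

\begin{corollary}\label{cor:limit}
Suppose that for every labeling there is a point $\hat x$ with $m(\hat x,s)\ge2Cs$ for all $s\le R$. Then some $x\in X$ satisfies $\area\,B(x,r)\ge Cr^2$ for all $r\le R$.
\end{corollary}

\begin{proof}
For each $\delta>0$ we obtain $x_\delta\in X$ with $\area\,B(x_\delta,r)\ge Cr^2-2\delta r$ for all $r\le R$. Let $x$ be a limit point as $\delta\to0$. For $r'<r$, the ball $B(x,r)$ contains $B(x_\delta,r')$ for arbitrarily small $\delta$, so its area is at least $Cr'^2$.
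\end{proof}

\section{Lifting to a free group}

Fix an epimorphism $\rho\colon F\to G$ with $F$ free. Our abstract graphs may have loops and multiple edges.

\begin{definition}\label{def:lift}
A \emph{typed graph} is a graph on whose vertices and edges $G$ acts freely, with finitely many orbits, together with a two-element set $\tau(e)\subset G$ for each edge, such that $\tau(ge)=g\tau(e)$. A \emph{lift} is a family of functions $P_v\colon G\to F$, one for each vertex, such that
\begin{enumerate}
\item $\rho\big(P_v(a)^{-1}P_v(b)\big)=a^{-1}b$ for all $a,b\in G$;
\item $P_{gv}(ga)=P_v(a)$ for all $g,a\in G$;
\item $P_u(a)^{-1}P_u(b)=P_v(a)^{-1}P_v(b)$ for each edge $e$ of type $\{a,b\}$ with ends $u,v$.
\end{enumerate}
We denote the common value in (3) by $\omega(e;a,b)$.
\end{definition}

\begin{lemma}\label{lem:nolift}
If $X$ is $\phi$--essential, then for every labeling the typed graph $\wh\Gamma$ has no lift.
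\end{lemma}

\begin{proof}
Suppose a lift exists. For $y\in\wh X$, let $\mathcal S_y$ be the set of germs at $y$ of the functions $f\cdot(P\circ\lambda)$ on $\wh X\setminus\wh\Gamma$, where $f\in F$. Here $P=P_y$ if $y$ is a vertex of $\wh\Gamma$, and $P\equiv1$ if $y\notin\wh\Gamma$. If $y$ is interior to an edge, then $P=P_v$ for an end $v$ of that edge; by (3), the choice of the end does not affect $\mathcal S_y$.

The group $F$ acts simply transitively on $\mathcal S_y$ by left multiplication. A function representing an element of $\mathcal S_y$ also represents an element of $\mathcal S_{y'}$ for all nearby $y'$. So the germs form a principal $F$--covering $\mathcal S\to\wh X$. By (2), $G$ acts on $\mathcal S$ by $u\mapsto u\circ g^{-1}$, commuting with $F$. Hence $\mathcal S/G$ is a principal $F$--covering of $X$.

For $u\in\mathcal S_y$, the function $\rho(u)\lambda^{-1}$ has a constant value $c(u)\in G$ near $y$, by (1). The map $u\mapsto c(u)y$ from $\mathcal S$ to $\wh X$ is $G$--invariant and $\rho$--equivariant. Therefore the monodromy $\psi\colon\pi_1(X)\to F$ of $\mathcal S/G$ satisfies $\rho\circ\psi=\phi$, for compatible base points. This contradicts essentiality.
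\end{proof}

\section{Contracting small cuts}

A set $S$ of vertices of a typed graph is \emph{small} if $gS\cap S=\emptyset$ for all $g\ne1$. Small sets are finite. An edge is \emph{internal} to $S$ if both its ends lie in $S$. The \emph{cut} $\partial S$ is the set of edges with exactly one end in $S$, called the \emph{inner end}.

Given a type $\tau$, assign the weight $2$ to edges of type $\tau$ and the weight $1$ to all other edges. Let $w_\tau(S)$ be the total weight of $\partial S$.

\begin{proposition}\label{prop:edge}
A typed graph with no lift has an edge $e$ such that $w_{\tau(e)}(S)\ge4$ for every small set $S$ containing an end of $e$.
\end{proposition}

\begin{proof}
Suppose the contrary. Among typed graphs with no lift, choose $\Lambda$ with the fewest orbits of edges subject to the following property:

\smallskip
$(*)$ for each edge $e$, some small set $S$ contains an end of $e$ and satisfies $w_{\tau(e)}(S)\le3$.
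\smallskip

A graph without edges has a lift, so $\Lambda$ has an edge $e_0$. Take a set $S$ given by $(*)$ for $e_0$. Passing to a component, we may assume that the internal edges connect $S$. Note that $|\partial S|\le3$.

\medskip\noindent\emph{Step 1: $S$ has an internal edge.}
Otherwise $S=\{u\}$ and $e_0\in\partial S$. Since $e_0$ has weight $2$, there is at most one other edge at $u$, and its type differs from $\tau(e_0)$. Deleting the orbit of $e_0$ preserves $(*)$, so the resulting graph has a lift.

We keep $P_v$ for $v\notin Gu$, and prescribe invariant values $\omega$ on the orbits of the edges at $u$. If an edge has an end outside $Gu$, we use the function at that end. Otherwise we use any element of $\rho^{-1}(a^{-1}b)$, where $\{a,b\}$ is the type. The at most two edges at $u$ have different types, so some function $P_u$ satisfying (1) realizes the prescribed values. Extending it by (2) gives a lift of $\Lambda$, a contradiction.

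\medskip\noindent\emph{Step 2: construction of a smaller graph.}
For $a\in G$, let $S_a$ be the graph with vertex set $S$ whose edges are the internal edges with $a$ in their type. Write $[u]_a$ for the component of $u$ in $S_a$.

Define an auxiliary graph $H$. Its vertices are the pairs $(a,K)$, where $K$ is a component of $S_a$. Its edges are the elements of $\partial S$: an edge of type $\{a,b\}$ with inner end $u$ joins $(a,[u]_a)$ to $(b,[u]_b)$. Let $D\subset\partial S$ consist of the edges which lie on a cycle of $H$. Then $|D|$ is $0$, $2$ or $3$.

Remove $S$ and its internal edges. If $D\neq\emptyset$, replace the inner ends of the edges of $D$ by one new vertex $v_S$. Replace the inner end of each other edge of $\partial S$ by a new vertex of degree one. Do this equivariantly for all translates of $S$. The result is a typed graph $\Lambda'$ with fewer orbits of edges.

\medskip\noindent\emph{Step 3: $\Lambda'$ has no lift.}
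Suppose it has one. The product of the values $\omega$ around a cycle of $H$ is trivial, since they all come from the single function $P_{v_S}$. Hence there is an $F$--valued function $Q$ on the vertices of $H$ such that $\rho(Q(a,K))=a$ and
\[
Q(a,[u]_a)^{-1}Q(b,[u]_b)=\omega(e;a,b)
\]
for each $e\in\partial S$ of type $\{a,b\}$ with inner end $u$.

Put $P_u(a)=Q(a,[u]_a)$ for $u\in S$, and extend by (2). Condition (3) holds on $\partial S$ by construction. It holds on an internal edge of type $\{a,b\}$ because its two ends lie in the same component of $S_a$ and in the same component of $S_b$. So $\Lambda$ has a lift, a contradiction.

\medskip\noindent\emph{Step 4: $\Lambda'$ satisfies $(*)$.}
Let $e$ be an edge of $\Lambda'$, of type $\tau$. Let $A$ be a small set given by $(*)$ for $e$ in $\Lambda$. We define a set $A'$ of vertices of $\Lambda'$ as follows. It contains the surviving vertices of $A$. It contains a new vertex of degree one if the inner end it replaces lies in $A$. It contains $gv_S$ if more than half of the edges of $gD$ have their inner end in $A$. Two such majorities must share an edge, so $A'$ is small.

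Say that an end of an edge is \emph{switched} if it belongs to $A$ in $\Lambda$ but not to $A'$ in $\Lambda'$, or conversely. This happens only when $A$ separates the inner ends of some $gD$. In that case exactly one edge $f\in gD$ has its inner end $u$ switched, and $A$ separates $u$ from the inner ends of all the other edges of $gD$.

We claim that the internal edges of $gS$ belonging to $\partial A$ have total weight at least that of $f$. We may take $g=1$. Let $\tau(f)=\{a,b\}$. Since $f$ lies on a cycle of $H$, each of $[u]_a$ and $[u]_b$ contains the inner end of another edge of $D$. Thus $\partial A$ contains an edge of $S_a$ and an edge of $S_b$. If these coincide, the edge has the same type as $f$. If not, their total weight is at least $2$. The claim follows.

The internal edges have disappeared from $\Lambda'$, so the claim gives $w_\tau(A')\le w_\tau(A)\le3$.

It remains to see that $A'$ contains an end of $e$. If not, every end of $e$ in $A$ is switched. Each switch accounts for internal edges of $\partial A$ of weight at least $2$. If both ends lie in $A$, the two switches occur in different translates of $S$. If only one does, then $e$ itself contributes $2$ to $w_\tau(A)$. Either way $w_\tau(A)\ge4$, a contradiction.

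Steps 2--4 contradict the minimality of $\Lambda$.
\end{proof}

\section{Proof of the relative systolic inequality}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Consider any labeling. By Lemma \ref{lem:nolift}, Proposition \ref{prop:edge} applies to $\wh\Gamma$. Let $e$ be the resulting edge, $\tau$ its type, and $\hat x$ one of its ends.

For $0<t\le R$, the vertices of $\wh\Gamma$ in $B(\hat x,t)$ form a small set $S(t)$ containing $\hat x$. Hence $w_\tau(S(t))\ge4$. Every edge of $\partial S(t)$ contains a point at distance $t$ from $\hat x$. Since the distance function is $1$--Lipschitz, the part of an edge inside $B_s$ has length at least the measure of the set of $t<s$ for which that edge lies in $\partial S(t)$. Summing with weights,
\[
\ell(B_s)+\ell_\tau(B_s)\ge\int_0^sw_\tau(S(t))\,dt\ge4s\qquad(s\le R).
\]
Corollary \ref{cor:limit} applies with $C=2$.
\end{proof}

\section{Fluxes for cyclic groups}

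In this section and the next, $G=\Z_p$ with $p$ an odd prime, written additively, and $F=\Z$. All typed graphs are now finite. No nonzero element of $G$ preserves a type.

Consider real functions $f(\vec e,a)$ of an oriented edge $\vec e$ and a label $a\in\tau(e)$. Call $f$ \emph{alternating} if it is $G$--invariant and changes sign both when the orientation is reversed and when $a$ is replaced by the other label of $e$. Put $f(\vec e,a)=0$ for $a\notin\tau(e)$. The \emph{charge} of a set of vertices $S$ is the function
\[
n_S(a)=\sum_{\vec e\text{ leaving }S}f(\vec e,a),\qquad a\in G.
\]
It is additive in $S$, and $\sum_an_S(a)=0$. We write $n_v$ for $n_{\{v\}}$, and call $S$ \emph{charged} if $n_S\ne0$.

\begin{definition}
A \emph{flux} is an alternating function $f$ with $|f|<\frac12$ and with integer charges, such that
\[
\kappa=\sum_{v\in V_0}\sum_{a\in G}a\,n_v(a)\ne0\quad\text{in }\Z_p .
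\]
Here $V_0$ is a set of representatives of the orbits of vertices. Since $\sum_an_v(a)=0$, the choice of $V_0$ does not matter.
\end{definition}

\begin{lemma}\label{lem:flux}
A typed graph with no lift carries a flux.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the group of integer functions $Q_v(a)$ satisfying condition (2) of Definition \ref{def:lift}. Let $\mathcal E$ be the lattice of integer alternating functions. For $\vec e$ going from $u$ to $v$, of type $\{a,b\}$, put
\[
(\Delta Q)(\vec e,a)=Q_u(a)-Q_u(b)-Q_v(a)+Q_v(b).
\]
This defines $\Delta\colon\mathcal P\to\mathcal E$. Let $\langle\cdot,\cdot\rangle$ be the sum of products over the orbits of edges. Then
\begin{equation}\label{eq:parts}
\langle f,\Delta Q\rangle=\sum_{v\in V_0}\sum_an_v(a)Q_v(a)
\end{equation}
for every alternating $f$.

Choose $P\in\mathcal P$ with $P_v(a)\equiv a\pmod p$ for $v\in V_0$. It satisfies condition (1), so $\Delta P=p\beta$ with $\beta\in\mathcal E$. If $\beta=\Delta Q$, then $P-pQ$ is a lift. Therefore $\beta$ has order $p$ in $\mathcal E/\Delta\mathcal P$.

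The group $\Z[1/p]/\Z$ is divisible, so some homomorphism from $\mathcal E/\Delta\mathcal P$ to it is nonzero on $\beta$. Write this homomorphism as $\langle f,\cdot\rangle$ modulo $1$. Since $p$ is odd, we can take $|f|<\frac12$. By \eqref{eq:parts}, the charges are integers, and $\langle f,\beta\rangle\equiv\kappa/p$ modulo $1$. So $\kappa\neq0$.
\end{proof}

From now on we discard the edges on which the flux vanishes.

\begin{lemma}\label{lem:cuts}
Let $S$ be a set of vertices.
\begin{enumerate}
\item No label occurs in the type of exactly one edge of $\partial S$.
\item If $|\partial S|=2$, the two edges have the same type, and $S$ is not charged.
\item If $|\partial S|=3$ and $S$ is charged, the three edges have the same type $\{a,b\}$, and $n_S=\pm(\mathbf 1_a-\mathbf 1_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Charges are integers and $0<|f|<\frac12$ on the edges. This gives (1), and shows that $n_S(a)=0$ when $a$ occurs twice. Hence (2) holds. In (3), some label $a$ occurs three times, and $n_S(a)=\pm1$. By (1), the three remaining occurrences belong to a single label.
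\end{proof}

In case (3) we call $\{a,b\}$ the \emph{type} of $S$.

Suppose a typed graph $\Lambda$ has invariant positive edge lengths. We give it the path metric. For a vertex $v$, denote by $\ell^\Lambda(v,s)$ the length of the ball of radius $s$ about $v$, and by $\ell^\Lambda_\tau(v,s)$ the contribution of the edges of type $\tau$.

\begin{lemma}\label{lem:reduce}
Let $X$ be $\phi$--essential, and fix a labeling. There is a connected typed graph $\Lambda$ with a flux and invariant edge lengths, whose vertices are vertices of $\wh\Gamma$, with the following properties.
\begin{enumerate}
\item Every nonempty proper set of vertices has a cut of at least three edges.
\item Distances between vertices in $\Lambda$ are at least their distances in $\wh X$.
\item For all vertices $v$, radii $s$ and types $\tau$, we have
\[
\ell^\Lambda(v,s)\le\ell(B(v,s)),\qquad(\ell^\Lambda+\ell^\Lambda_\tau)(v,s)\le(\ell+\ell_\tau)(B(v,s)).
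\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:nolift} and \ref{lem:flux}, a subgraph of $\wh\Gamma$ carries a flux which vanishes on no edge. Its components are not charged, so those with trivial stabilizer contribute nothing to $\kappa$. Thus some $G$--invariant component has $\kappa\ne0$. This component satisfies (2) and (3). It has no cut of one edge. We remove the cuts of two edges inductively.

Let $\partial S=\{e_1,e_2\}$, of type $\{a,b\}$, where $S$ contains at most half of the vertices. We first show that $S$ is small. Let $g\ne0$. The cuts of $S$ and $gS$ have different types, so they are disjoint and $S\ne gS$. If $S$ meets $gS$, these two sets divide the vertices into four nonempty parts, joined by four edges in all. The graph is connected and each part has a cut of at least two edges, so the parts are arranged in a cycle of length four. Lemma \ref{lem:cuts}(2) then gives all four edges the same type, a contradiction.

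Let $z_i$ be the outer end of $e_i$. It lies in no translate of $S$, since otherwise $\partial S$ would contain a different translate of $e_i$. Let $Z$ be the union of $e_1$, $e_2$ and the internal edges of $S$. Apply Lemma \ref{lem:cuts}(1) to the component of $S_a$ containing the inner end of $e_1$. It shows that $Z$ contains a path from $z_1$ to $z_2$, through $e_1$ and $e_2$ and without repeated edges, all of whose edges have $a$ in their type. The same holds for $b$.

Replace $Z$ by one edge of type $\{a,b\}$, whose length $l$ is the least length of a path from $z_1$ to $z_2$ through $e_1$, $S$ and $e_2$. Give it the flux of $e_1$, and do this equivariantly. Since $S$ is not charged, the remaining charges and $\kappa$ are unchanged. Distances between the remaining vertices are also unchanged.

The ball of radius $s$ about a remaining vertex $v$ meets the new edge in length
\[
\mu=\min\big\{l,\ (s-d(v,z_1))_++(s-d(v,z_2))_+\big\}.
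\]
The old ball met each of the two paths above in length at least $\mu$. An edge common to both paths has type $\{a,b\}$. Hence neither $\ell^\Lambda$ nor any $\ell^\Lambda+\ell^\Lambda_\tau$ has increased. The number of vertices has decreased, so the process terminates.
\end{proof}

\section{Exploiting a heavier branch}

Let $\Lambda$ be given by Lemma \ref{lem:reduce}, with vertex set $V$. In this section distances and spheres are taken in $\Lambda$. We ignore the finitely many radii which are distances between vertices.

\begin{proposition}\label{prop:center}
There is a vertex $x$ with the following property. For each $r\le R$ there are $t\ge0$ and a type $\tau$ such that
\[
\ell^\Lambda(x,r)\ge4r-t\qquad\text{and}\qquad\ell^\Lambda_\tau(x,r)\ge3t .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: nested cuts.}
A \emph{node} is either a single vertex or a small set whose cut has three edges. Any two nodes are nested or disjoint. Indeed, suppose $S$ and $S'$ are neither. Since $|S\cup S'|\le2|V|/p<|V|$, they divide $V$ into four nonempty parts. The cuts of two opposite parts have at most $|\partial S|+|\partial S'|=6$ edges in total, so each part has a cut of exactly three edges. This contradicts
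\[
|\partial S|\equiv|\partial(S\cap S')|+|\partial(S\setminus S')|\pmod 2 .
\]

Thus each node with more than one vertex is the disjoint union of its \emph{children}, the maximal nodes properly contained in it. The maximal nodes form a $G$--invariant partition of $V$ into small sets. Since $\kappa\ne0$, one of them, say $T_0$, is charged.

For a vertex $y$, let $S_y(s)$ be the set of vertices at distance less than $s$ from $y$. Call $s$ \emph{thin for $y$} if $S_y(s)$ is small and the sphere of radius $s$ about $y$ has exactly three points. Each edge of $\partial S_y(s)$ meets the sphere. So for a thin radius, $S_y(s)$ is a node with a cut of three edges, these edges contain the three points, and the ball contains every edge internal to $S_y(s)$.

\medskip\noindent\emph{Step 2: choice of the center.}
We define inductively a center $x(T)\in T$ for every charged node $T$. Once it is defined, let $\nu(T)$ be the measure of the set of radii $s$ which are thin for $x(T)$ and satisfy $S_{x(T)}(s)\subset T$.

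A single vertex is its own center. Any other charged node $T$ has a type, and we let $x(T)$ be the center of a charged child, selected as follows.
\begin{enumerate}
\item[(a)] If a charged child has a cut of at least four edges, select it. It is a single vertex.
\item[(b)] Otherwise every charged child has a type. If one has the type of $T$, select it.
\item[(c)] Otherwise there are two charged children $T_1,T_2$ such that $T,T_1,T_2$ have three different types. This follows from Lemma \ref{lem:cuts}(3), since the charges of the children add up to $n_T$. Number them so that $\nu(T_1)\le\nu(T_2)$, and select $T_1$.
\end{enumerate}
Put $x=x(T_0)$ and $S(s)=S_x(s)$. The nodes containing $x$ form a chain. They are all charged and have center $x$.

Fix $r\le R$, and let $c(s)$ be the number of points at distance $s$ from $x$. Then $\ell^\Lambda(x,r)=\int_0^rc(s)\,ds$. For $s<r$ the set $S(s)$ is small, by Lemma \ref{lem:reduce}(2). Hence $c(s)\ge3$, with equality exactly for thin radii.

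If no radius $s<r$ is thin, take $t=0$. Otherwise let $T^*=S(s^*)$ be the largest node arising from a thin radius $s^*<r$, and let $\tau$ be its type. If every node in $T^*$ which contains $x$ and has a type is of type $\tau$, let $t$ be the measure of the thin radii below $r$. Both inequalities then hold.

In the remaining case, let $T_1$ be the largest node in $T^*$ which contains $x$ and has a type other than $\tau$. It is a child of a node $T\subset T^*$ of type $\tau$. So it was selected by rule (c), and we let $T_2$ be the other child named in that rule.

\medskip\noindent\emph{Step 3: the length of the heavier branch.}
Let $Z$ be the union of the edges having an end in $T_2$. Let $z_1,z_2,z_3$ be the outer ends of the three edges of $\partial T_2$, numbered so that the distances $d_i=d(x,z_i)$ satisfy $d_1\le d_2\le d_3$. These edges do not have type $\tau$, so $z_i\in T$. Thus $Z$ lies in the ball of radius $s^*$ about $x$. We claim that
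\begin{equation}\label{eq:branch}
\length(Z)\ge d_3-d_1+\nu(T_2).
\end{equation}

The set $T_2$ is connected, since each component has a cut of at least three edges. Choose a path $\Pi\subset Z$ from $z_1$ to $z_3$ with no repeated edge. Its length is at least $d_3-d_1$.

Consider a radius counted in $\nu(T_2)$, and the corresponding node $T'\subset T_2$. Both ends of $\Pi$ lie outside $T'$, so $\Pi$ uses an even number of the three edges of $\partial T'$. Hence the sphere of this radius about $x(T_2)$ has a point in $Z\setminus\Pi$. Integrating gives $\length(Z\setminus\Pi)\ge\nu(T_2)$, which proves \eqref{eq:branch}.

\medskip\noindent\emph{Step 4: the length outside the branch.}
Let $c'(s)$ be the number of points outside $Z$ at distance $s$ from $x$. Let $\chi$ be the indicator function of the interval $(d_1,d_3)$. By \eqref{eq:branch},
\begin{equation}\label{eq:total}
\ell^\Lambda(x,r)\ge\int_0^r\big(c'(s)+\chi(s)\big)\,ds+\nu(T_2).
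\end{equation}
For $s<r$, put
\[
S'(s)=\begin{cases}S(s)\setminus T_2&\text{if }s<d_2,\\ S(s)\cup T_2&\text{if }s>d_2.\end{cases}
\]
This set contains $x$. It is small, being contained in $T^*$ or equal to $S(s)$. Its cut has at most $c'(s)$ edges outside $Z$ and at most $\chi(s)$ edges in $Z$. Therefore $c'(s)+\chi(s)\ge3$.

Suppose equality holds. Then $S'(s)$ is a node containing $x$, with a cut of three edges. Since $T_1$ is a child of $T$, there are two cases.

First suppose $S'(s)\subset T_1$. Then no $z_i$ lies in $S(s)$. Otherwise $z_i\in T_1$, and an edge would belong to both $\partial T_1$ and $\partial T_2$, whose types differ. So $s<d_1$ and the ball does not reach $Z$. Hence $S(s)=S'(s)$ and $c(s)=c'(s)=3$. Such radii are counted in $\nu(T_1)$, so their measure is at most $\nu(T_1)$.

Now suppose $S'(s)\supset T$. Then $s>d_3$, so $\chi(s)=0$ and $c'(s)=3$. We have $S'(s)\subset T^*$. Otherwise $s>s^*$, the sphere misses $Z$, and $s$ is a thin radius giving a node larger than $T^*$. By the choice of $T_1$, the node $S'(s)$ has type $\tau$. So the sphere contains three points on edges of type $\tau$. If $t$ is the measure of these radii, then $\ell^\Lambda_\tau(x,r)\ge3t$.

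For all other radii, $c'(s)+\chi(s)\ge4$. Hence \eqref{eq:total} gives
\[
\ell^\Lambda(x,r)\ge4r-t-\nu(T_1)+\nu(T_2)\ge4r-t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider any labeling, and let $x$ be the vertex given by Proposition \ref{prop:center}. By Lemma \ref{lem:reduce}(3), for each $r\le R$ there is a number $t$ such that
\[
m(x,r)\ge\max\Big\{\frac p{p-1}(4r-t),\ 4r+2t\Big\}.
\]
The first term decreases in $t$ and the second increases. They agree at $t=4r/(3p-2)$. Thus
\[
m(x,r)\ge4r+\frac{8r}{3p-2}=\frac{12p}{3p-2}\,r ,
\]
and Corollary \ref{cor:limit} applies with $C=6p/(3p-2)$.
\end{proof}

\section{Torsion and $3$--manifolds}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
Let $X'\to X$ be a cover with fundamental group $\Z_p$. Choose a finite connected subcomplex $Y\subset X'$ containing a loop $\gamma$ which generates $\pi_1(X')$, together with a null-homotopy of $\gamma^p$. Give $Y$ its path metric.

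The homomorphism $\psi\colon\pi_1(Y)\to\Z_p$ induced by inclusion is nontrivial on an element of finite order, so it does not factor through a free group. Moreover $\sys(Y,\psi)\ge\sys(X)$. By Theorem \ref{thm:B}, $Y$ contains an open ball of radius $\frac12\sys(X)$ with area at least $\frac{3p}{2(3p-2)}\sys(X)^2$.

This ball projects injectively to $X$. Indeed, a path of length less than $\sys(X)$ whose ends have the same image projects to a contractible loop, and is therefore closed. The corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
We use \cite[Theorem 1.8]{KKSSW}, which states the following for a prime $p$ and a constant $C>0$. Assume that every piecewise Riemannian $2$--complex $X$ which is essential for a homomorphism $\phi$ to $\Z_p$ has a point $x$ with $\area\,B(x,r)\ge Cr^2$ for all $r\le\frac12\sys(X,\phi)$. Then $\sys(M)^3\le24\,C^{-1}\vol(M)$ for every closed orientable Riemannian $3$--manifold $M$ whose fundamental group has finite order divisible by $p$.

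Theorem \ref{thm:B} establishes the assumption with $C=6p/(3p-2)$, and $24\,C^{-1}=12-8/p$.
\end{proof}

\end{document}
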